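\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Metrics with prescribed infinite parts of the spectrum]
{Riemannian metrics with prescribed infinite parts of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact manifold of dimension $n\ge3$. We prove that every sequence $0<a_1<a_2<\cdots$ growing faster than all powers of $k$ lies in the closed or Dirichlet spectrum of a single smooth metric on $M$. Each $a_k$ can be given multiplicity at least $m_k$, for any $m_k=O(a_k^{(n-1)/2-\varepsilon})$. Neither the growth condition nor the exponent $(n-1)/2$ can be improved. If $M$ has boundary and finitely many $a_k$ are discarded, the volume and the first $N$ eigenvalues can be prescribed as well.
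\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n$. Throughout, metrics are smooth up to the boundary, and the Dirichlet condition is imposed if $\partial M\ne\emptyset$. The Laplace--Beltrami operator $\Delta_g$ has eigenvalues
\[0\le\lambda_1<\lambda_2\le\lambda_3\le\cdots\to\infty,\]
and a basic problem of spectral geometry is to decide how much of this sequence can be chosen at will. Not all of it can, because of the sharp Weyl law (\cite{Hor}, \cite{See})
\begin{equation}\label{weyl}
\#\{k:\lambda_k\le\lambda\}=c_n\Vol(M,g)\lambda^{n/2}+O(\lambda^{(n-1)/2}).
\end{equation}

Finite parts of the spectrum are well understood when $n\ge3$. Y. Colin de Verdi\`ere (\cite{CV86}, \cite{CV87}) proved that the first $N$ nonzero eigenvalues of a closed manifold are arbitrary, and J. Lohkamp \cite{Loh} showed that the volume can be fixed at the same time. X. He and Z. Wang \cite{HW} obtained the corresponding theorem for Dirichlet eigenvalues. There are analogues for other operators (\cite{Dahl}, \cite{Jam}), and Z. Chen, C.-G. Long and S. Zhang \cite{CLZ} recently realized any finite list of multiplicities, after the ground state, on star-shaped Euclidean domains. All these results concern finitely many eigenvalues. The constructions depend on $N$, and they give no smooth limit as $N\to\infty$.

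In this paper we prescribe infinitely many eigenvalues, and we find the exact rate of growth at which this is always possible. Our main result is

\begin{theorem}\label{main}
Let $M$ be a compact connected manifold of dimension $n\ge3$, with or without boundary. Let $0<a_1<a_2<\cdots$ be real numbers and $m_1,m_2,\dots$ positive integers such that, for some $\varepsilon>0$,
\begin{equation}\label{hyp}
\lim_{k\to\infty}\frac{\log a_k}{\log k}=\infty,\qquad m_k=O\big(a_k^{\frac{n-1}2-\varepsilon}\big).
\end{equation}
Then there is a smooth metric $g$ on $M$ such that every $a_k$ is an eigenvalue of $\Delta_g$ of multiplicity at least $m_k$.
\end{theorem}

No separation or arithmetic condition is imposed on the $a_k$. The theorem can be combined with the one in \cite{HW}:

\begin{theorem}\label{head}
Suppose in addition that $\partial M\ne\emptyset$, and let $0<\lambda_1^*<\lambda_2^*\le\cdots\le\lambda_N^*$ and $V>0$. Then there is a smooth metric on $M$ of volume $V$ whose first $N$ eigenvalues are $\lambda_1^*,\dots,\lambda^*_N$, and for which $a_k$ is an eigenvalue of multiplicity at least $m_k$ for all large $k$.
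\end{theorem}

Both conditions in (\ref{hyp}) are sharp. By (\ref{weyl}), an eigenvalue $\lambda$ has multiplicity $O(\lambda^{(n-1)/2})$. So the exponent attained by the round sphere is approached on every manifold, including those which admit no symmetry. For the first condition we prove

\begin{theorem}\label{sharp}
Let $0<\bar a_1\le\bar a_2\le\cdots$ satisfy $\liminf_{k\to\infty}\log\bar a_k/\log k<\infty$, and choose $a_k\in[\bar a_k,\bar a_k+1]$ uniformly and independently. Almost surely, no smooth compact Riemannian manifold has all but finitely many of the $a_k$ among its eigenvalues.
\end{theorem}

Thus, for $n\ge3$, \emph{all} choices of $a_k\in[\bar a_k,\bar a_k+1]$ occur within spectra of smooth metrics on $M$ if and only if $\log\bar a_k/\log k\to\infty$.

The proof of Theorem \ref{main} has three steps. First we consider a space $E$ of spherical harmonics of degree $\ell$ concentrated along a great circle, and show that a tiny conformal change can split $E$ according to an arbitrary symmetric matrix. First order perturbation theory cannot do this: products of harmonics span only $O(\ell^n)$ dimensions, while almost $\ell^{2n-2}$ entries must be controlled. This is a failure of the transversality hypothesis of V. Arnol'd (\cite{Arn}, \cite{CV88}, \cite{GK}). We use the second order term instead, in the spirit of the open mapping theorems of control theory \cite[Chapter 20]{AS}.

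Next we place disjoint round tubes in $M$ and rescale them slightly. This gives quasimodes for the $a_k$, of the kind attached to stable closed geodesics \cite{Ral}. However, $M$ has other eigenvalues, which sweep across $a_k$ when the earlier tubes are adjusted. So the spectral gap used in \cite{CV87} and \cite{HW} is not available. We show that, after one random perturbation, the number of these other eigenvalues near $a_k$ is much smaller than $\dim E$ for all values of the parameters at once. Finally we solve for all parameters together. The Schauder--Tychonoff theorem takes the place of Brouwer's theorem in Colin de Verdi\`ere's stability argument, and Cauchy interlacing takes the place of the gap.

We do not describe the set of all spectra. In particular, we do not control the position of $a_k$ in the list of eigenvalues, and we bound its multiplicity only from below. The method does not cover surfaces, since two great circles of $S^2$ always meet.

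Section 2 collects some tools. Section 3 treats the model on the sphere, except for the proof of Theorem \ref{control}, which is deferred to Section 6. In Section 4 we construct the family of metrics on $M$, and in Section 5 we prove the three theorems above.

\section{Conformal changes and eigenvalue counting}

Functions are real valued, $\Delta\ge0$, and $\|\cdot\|$ is the $L^2$ norm or the operator norm. For a self-adjoint operator $P$ that is bounded below and has compact resolvent, $n_-(P)$ is the number of its negative eigenvalues.

\subsection{Conformal changes}
Put $\kappa=4/(n-2)$. Let $g=e^{\kappa f}g_0$, $\Delta=\Delta_{g_0}$ and $v=e^fu$. Then $\int u^2\,dV_g=\int e^{\kappa f}v^2\,dV_{g_0}$, and
\begin{equation}\label{conf}
(\Delta_g-a)u=e^{-(1+\kappa)f}(\Delta+q_a(f))v,\qquad q_a(f):=-\Delta f+|\nabla f|^2-ae^{\kappa f}.
\end{equation}
So $\Delta_g$ has exactly $n_-(\Delta+q_a(f)-\delta e^{\kappa f})$ eigenvalues less than $a+\delta$.

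\subsection{Counting eigenvalues}
\begin{lemma}\label{flow}
Let $D$ be bounded and symmetric. If $\langle D\phi,\phi\rangle>0$ for all $c\in[0,1]$ and all nonzero $\phi\in\ker(P+cD)$, then $n_-(P+D)\le n_-(P)$.
\end{lemma}
\begin{proof}
The eigenvalues of $P+cD$ form analytic branches, and each branch has positive derivative wherever it vanishes.
\end{proof}

The next lemma adapts an argument of J.-M. Combes, F. Germinet and A. Klein \cite{CGK} to perturbations of indefinite sign. We write $\mathbf1=(1,\dots,1)$.

\begin{lemma}\label{random}
Let $D_1,\dots,D_m$ be bounded symmetric operators of rank at most $d$, and let $P(\xi)=P+\sum\xi_\alpha D_\alpha$. For $0<h\le1/(4dm)$ put
\[X(\xi)=n_-(P(\xi-h\mathbf1))-n_-(P(\xi+h\mathbf1)).\]
If $\xi$ is uniform in $[0,1]^m$, then $\mathbb P(X>4dk)\le2^{-k}$ for all integers $k\ge0$.
\end{lemma}
\begin{proof}
For fixed $P'$, the kernel of $P'+cD_\alpha$ lies in the finite dimensional space $(P')^{-1}(\operatorname{ran}D_\alpha)$. On this space $P'+cD_\alpha$ is a matrix pencil with at most $d$ rows. So the dimension of the kernel is constant outside at most $d$ values of $c$, and $n_-(P'+cD_\alpha)$ can jump only at these values.

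Go from $\xi-h\mathbf1$ to $\xi+h\mathbf1$ one coordinate at a time, and let $A_\alpha$ be the event that $n_-$ changes at step $\alpha$. Given the coordinates other than $\xi_\alpha$, its probability is at most $2hd$. Let $X_\alpha$ be $X$ with $\xi_\alpha$ replaced by $0$, so that $|X-X_\alpha|\le2d$. For $x\ge0$ we get
\begin{align*}
\mathbb P(X>x)&\le\sum_\alpha\mathbb P(A_\alpha,\ X_\alpha>x-2d)\\
&\le2hd\sum_\alpha\mathbb P(X_\alpha>x-2d)\le\tfrac12\,\mathbb P(X>x-4d).\qedhere
\end{align*}
\end{proof}

\subsection{Classical estimates}
We use the following facts.
\begin{itemize}
\item (Chebyshev) A polynomial of degree at most $d$ that is bounded by $1$ on a ball of radius $\delta\le1$ is bounded by $(C/\delta)^d$ on the concentric ball of radius $2$. In one variable, its coefficients are at most $C^d$ times its supremum on $[0,1]$.
\item (Markov) On an interval $I$, $\sup|p'|\le2d^2|I|^{-1}\sup|p|$ if $\deg p\le d$.
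\item (Tur\'an, see \cite{Naz}) If $p=\sum c_me^{im\vartheta}$ has $d$ terms and $I$ is an arc, then $\sum|c_m|\le(C/|I|)^{d-1}\sup_I|p|$.
\item (\cite[Lemma 3.5]{VW}) If $c_1,c_2,c_3$ are nonzero integers of absolute value at most $R$, then $c_1x^2+c_2y^2=c_3$ has at most $R^{o(1)}$ integer solutions with $1\le x,y\le R$.
\end{itemize}

\section{Constructing perturbations of the sphere with prescribed splitting}\label{sphere}

Fix $0<\theta<1/100$. For a large integer $\ell$ put
\[K_1=\lfloor\ell^{1-8\theta}\rfloor,\quad K_2=\lfloor\ell^{1-7\theta}\rfloor,\quad K_3=\lfloor\ell^{1-4\theta}\rfloor,\quad\Lambda=\exp(\ell^{1-3\theta}).\]
We write $X\lesssim Y$ if $X\le\Lambda^{o(1)}Y$ as $\ell\to\infty$, uniformly in all other parameters. A number is \textbf{moderate} if it is $\lesssim1$ in absolute value, and a function is moderate if each of its $C^k$ norms is. For instance, $\ell^{CK_3}$ is moderate. A quantity is \textbf{negligible} if it is $O(\exp(-k\ell^{1-2\theta}))$ for every $k$. The product of a moderate and a negligible quantity is negligible.

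\subsection{Harmonics along a great circle}
Write points of $S^n\subset\mathbb C\times\mathbb R^{n-1}$ as $(\sqrt{1-t}\,e^{i\vartheta},y)$ with $t=|y|^2$, and let $\gamma=\{t=0\}$. Let $\mathcal H$ be the eigenspace for $\mu=\mu_\ell=\ell(\ell+n-1)$ and $\Pi$ the orthogonal projection onto it. Put
\[L=\Delta-\mu,\qquad G=L^{-1}(1-\Pi).\]
Then $\mathcal H=\bigoplus\mathcal H_{m,j}$, summed over $m,j\ge0$ for which $p=(\ell-m-j)/2$ is a nonnegative integer. The space $\mathcal H_{m,j}$ is spanned by the functions
\[(1-t)^{m/2}\cos(m\vartheta+c)\,Y(y)\,P(t).\]
Here $Y$ is a homogeneous harmonic polynomial of degree $j$, and $P$ is a multiple of the Jacobi polynomial $P_p^{(j+(n-3)/2,\,m)}(1-2t)$. If $W$ is a function of $t$, then $\Pi W\Pi$ acts on $\mathcal H_{m,j}$ as the scalar
\begin{equation}\label{scalar}
\int_0^1W\delta_{m,j}\,d\varpi,\qquad\delta_{m,j}=(1-t)^mt^jP(t)^2,\quad d\varpi=t^{(n-3)/2}dt,
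\end{equation}
where $P$ is normalized by $\int\delta_{m,j}\,d\varpi=1$. We define
\[E=\bigoplus_{m\ge\ell-K_1}\mathcal H_{m,j},\qquad\dim E=2\binom{K_1+n-1}{n-1}\asymp\ell^{(n-1)(1-8\theta)}.\]

\begin{lemma}\label{agmon}
If $u\in E$ and $W$ is a smooth function of $t$ with $|W|\le1$, then
\[\|e^{\ell t/4}u\|+\|e^{\ell t/4}G(Wu)\|\le e^{CK_1}\|u\|.\]
\end{lemma}
\begin{proof}
Let $\varphi=\ell t/4$, so that $|\nabla\varphi|^2\le\ell^2t/4$. Suppose $v$ contains only Fourier modes $e^{im\vartheta}$ with $|m|\ge\ell-K_1$. Since $|\nabla v|^2\ge(1+t)|\partial_\vartheta v|^2$ for any function $v$,
\begin{align*}
\int e^{2\varphi}v\,Lv&=\int|\nabla(e^\varphi v)|^2-\int(|\nabla\varphi|^2+\mu)e^{2\varphi}v^2\\
&\ge\int(\tfrac12\ell^2t-3\ell K_1)e^{2\varphi}v^2.
\end{align*}
The last bracket is at least $1$ where $\ell t\ge7K_1$. Hence $\|e^\varphi v\|\le e^{CK_1}\|v\|+\|e^\varphi Lv\|$. Apply this first to $v=u$, and then to $v=G(Wu)$, for which $Lv=Wu-\Pi Wu$ and $\Pi Wu\in E$.
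\end{proof}

The next lemma separates $E$ from the other harmonics of degree $\ell$.

\begin{lemma}\label{split}
There is a moderate function $W_0$ of $t$ such that $\Pi W_0\Pi=0$ on $E$ and $|\Pi W_0\Pi|\ge1$ on $\mathcal H\ominus E$.
\end{lemma}
\begin{proof}
For $k\in\{K_1,K_2\}$ let $\mathcal D_k$ be the space of functions $(1-t)^{\ell-k}Q(t)$ with $\deg Q\le k$, normed by $\sup_{[0,1]}|Q|$. It contains $\delta_{m,j}$ if $m\ge\ell-k$. By the inequalities of Markov and Chebyshev on $[1/\ell,2/\ell]$, this norm is at most $\ell^{Ck}$ times the norm of $Q$ in $L^2((1-t)^{\ell-k}d\varpi)$. So every functional of norm $1$ on $\mathcal D_k$ is integration against $W\,d\varpi$, for a polynomial $W$ of degree at most $k$ with $|W|\le\ell^{Ck}$.

We claim that for each $(m,j)$ with $m<\ell-K_1$ there is a moderate $W_{m,j}$ that annihilates $\mathcal D_{K_1}$ and has $\int W_{m,j}\delta_{m,j}\,d\varpi=1$.

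Suppose $m\ge\ell-K_2$. The coefficient of $(1-t)^m$ is a functional on $\mathcal D_{K_2}$ of moderate norm. It vanishes on $\mathcal D_{K_1}$ and equals $P(1)^2$ on $\delta_{m,j}$. Since $p\le K_2$ and
\[P(t)=P(1)\,{}_2F_1\big(-p,\ p+m+j+\tfrac{n-1}2;\ m+1;\ 1-t\big),\]
the normalization gives $1\le\ell^{CK_2}P(1)^2$. The claim follows in this case.

Suppose $m<\ell-K_2$. The diagonal coefficient in the recurrence for Jacobi polynomials gives
\[\int(1-2t)\delta_{m,j}\,d\varpi=\frac{m^2-(j+\frac{n-3}2)^2}{(\ell+\frac{n-3}2)(\ell+\frac{n+1}2)}\le\frac m\ell,\]
so $\int t\,\delta_{m,j}\,d\varpi\ge K_2/(2\ell)$. Take a cutoff $0\le W\le1$ that equals $0$ for $\ell t\le K_2/8$ and $1$ for $\ell t\ge K_2/4$. Then $\int W\delta_{m,j}\,d\varpi\ge K_2/(4\ell)$, while $W$ defines a functional of norm at most $e^{-K_2/10}$ on $\mathcal D_{K_1}$. We cancel this functional by subtracting a polynomial of size $\ell^{CK_1}e^{-K_2/10}=o(1/\ell)$, and normalize. This proves the claim.

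There are at most $\ell^2$ pairs $(m,j)$. Take $W_0=\sum c_{m,j}W_{m,j}$ with independent $c_{m,j}$ uniform in $[0,4\ell^2]$. Each of the corresponding scalars (\ref{scalar}) lies in $(-1,1)$ with probability at most $1/(2\ell^2)$. So some choice works.
\end{proof}

\subsection{Prescribing the splitting}
Let $\mathcal B$ be the closed unit ball in the space of symmetric operators on $E$. The following theorem is proved in Section \ref{last}.

\begin{theorem}\label{control}
There are moderate functions $W_1=W_1(B)$, affine in $B\in\mathcal B$, and $W_2$, all supported in $\{\ell t\le2K_2\}$, such that
\begin{enumerate}
\item $\|\Pi W_1\Pi\|$ is negligible;
\item for unit $u\in\mathcal H$, the supremum of $|G(W_1u)|$ on $\{\ell t\ge3K_2\}$ is negligible;
\item $\langle(W_2-W_1GW_1)u,u\rangle=\langle Bu,u\rangle+o(1)$, uniformly in $B$ and in unit $u\in E$.
\end{enumerate}
\end{theorem}

Let $\eta$ be any number with
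\begin{equation}\label{eta}
\exp(-2\ell^{1-2\theta})\le\eta\le\exp(-\ell^{1-2\theta}),
\end{equation}
and put $\tau=\eta^2\Lambda$ and $s=\eta^2\Lambda^2$. Define
\[U_B=sW_0+\eta W_1(B)+\eta^2W_2,\qquad S_Bu=u-G\big((sW_0+\eta W_1(B))u\big).\]

\begin{proposition}\label{model}
There are functions $f_B$, quadratic in $B$, such that $f_B/\eta$ and its derivative in $B$ are moderate and
\begin{equation}\label{real}
|q_\mu(f_B)+\mu-U_B|\lesssim\eta^3.
\end{equation}
For unit $u\in E$ we have $\|S_Bu-u\|\lesssim\eta$ and
\begin{equation}\label{quasi}
\|(L+U_B)S_Bu-\eta^2(W_2-W_1GW_1)u\|\lesssim s\eta.
\end{equation}
Moreover, $u$ and $S_Bu$ have negligible $H^1$ norm on $\{t\ge\ell^{-\theta}\}$.
\end{proposition}
\begin{proof}
The operator $R=(\Delta+\kappa\mu)^{-1}$ is uniformly bounded on each Sobolev space. Take $f_B=f_1+f_2$ with $f_1=-RU_B$ and $f_2=R(|\nabla f_1|^2-\frac12\kappa^2\mu f_1^2)$. Expanding (\ref{conf}) gives (\ref{real}). Next,
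\[(L+U_B)S_Bu=\Pi(sW_0+\eta W_1)u+\eta^2W_2u-U_BG(sW_0+\eta W_1)u.\]
The first term on the right is negligible, and (\ref{quasi}) follows. The last assertion holds in $L^2$ on $\{t\ge\ell^{-\theta}/2\}$ by Lemma \ref{agmon} and Theorem \ref{control}(2). The same is true of $LS_Bu$, so the interior elliptic estimate gives the $H^1$ bound.
\end{proof}

\section{Constructing the family of metrics}\label{family}

Let $g_z$ be a smooth family of metrics on $M$, with $z$ in a compact convex subset $Z$ of a Euclidean space. Assume that they all agree on an open subset of the interior of $M$, which is isometric to the $\delta_0$-neighborhood of $\gamma$ in the unit sphere, where $\delta_0<1$. Fix a nondecreasing function $\nu(\lambda)=\lambda^{o(1)}$, and put $\Sigma=\{\mu_0,\mu_1,\dots\}$. Let $A\subset(0,\infty)$ be an infinite set with
\begin{equation}\label{A}
\#(A\cap[0,\lambda])\le\nu(\lambda)\ \text{ for all }\lambda,\qquad\dist(a,\Sigma)\ge1/a\ \text{ for all }a\in A.
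\end{equation}
Constants and $o(1)$ terms below depend only on $n$, $\theta$, $\nu$ and the family $g_z$. We assume that $\min A$ is large in terms of these data.

\subsection{Clusters and tubes}
Cut $A$ at every gap of length at least $1$, and call the pieces \textbf{blocks}. A block with least element $\omega^2$ has cardinality and diameter at most $\omega^{o(1)}$.

\begin{lemma}\label{nonres}
For each block there is an integer $\ell\in[\omega,\omega+\omega^{1/2}]$ such that $\dist(a'\mu_\ell/a,\Sigma)\ge\omega^{-6}$ for all $a$ in the block and all $a'\in A$ outside it with $a'\le\omega^{50n}$.
\end{lemma}
\begin{proof}
Fix $a$ and $a'$. If the inequality fails for $\ell$, then $|a'/a-\mu_{\ell'}/\mu_\ell|<\omega^{-8}$ for some $\ell'$. These fractions have denominators at most $2\omega^2$, so they all have the same value $c_1/c_2$ in lowest terms. It is neither $0$ nor $1$, since $a'\ge1$ and $|a-a'|\ge1$. Then $x=2\ell'+n-1$ and $y=2\ell+n-1$ satisfy
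\[c_2x^2-c_1y^2=(c_2-c_1)(n-1)^2.\]
This excludes at most $\omega^{o(1)}$ values of $\ell$, and there are at most $\omega^{o(1)}$ pairs $(a,a')$.
\end{proof}

Fix such an $\ell$ for each block. Then choose $\eta$ satisfying (\ref{eta}) so that no distance between two points of the block lies in $[\eta^2/\Lambda,\eta^2\Lambda^3]$. This is possible because there are at least $\ell^\theta/3$ disjoint intervals of this form. Now $|a-a'|<\eta^2/\Lambda$ is an equivalence relation on the block, and we call its classes \textbf{clusters}.

List all clusters in increasing order as $A_1,A_2,\dots$, and put $\hat a_j=\min A_j$. A subscript $j$ on $\omega,\ell,\eta,\tau,E,\mathcal B$ refers to the block containing $A_j$. Note that $j\le\omega_j^{o(1)}$.

Put $d_j=\delta_0/(4j)$ and $w_j=\delta_0/(400j^2)$. Every point of the great circle
\[\gamma_j=\{(e^{i\vartheta}\cos d_j,\ e^{i\vartheta}\sin d_j,\ 0)\}\subset\mathbb C\times\mathbb C\times\mathbb R^{n-3}\]
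is at distance $d_j$ from $\gamma$. Define
\[r_j=\frac{\dist(\cdot,\gamma_j)}{w_j},\qquad r_j'=20+\frac{\dist(\cdot,\gamma)-d_j}{w_j},\]
and let $\Omega_j=\{r_j<10\}$ and $\Omega_j'=\{r_j'<10\}$. The tubes $\Omega_1,\dots,\Omega_j,\Omega_j'$ are disjoint, and $\{r_j'\le0\}$ contains $\Omega_i\cup\Omega_i'$ for all $i>j$. We transfer the objects of Section \ref{sphere} to $\Omega_j$ by a rotation taking $\gamma$ to $\gamma_j$. Let $\chi_k(r)=\chi_0(r-k)$, where $\chi_0:\mathbb R\to[0,1]$ is smooth, equals $1$ for $r\le0$ and vanishes for $r\ge1$.

\subsection{The metrics}
Put $\beta=1/(20n)$. We call $i$ a \textbf{sibling} of $j$ if $\omega_i=\omega_j$; this includes $i=j$. We call $i$ a \textbf{neighbor} of $j$ if it is not a sibling and $\omega_j^\beta<\omega_i\le\omega_j^{20}$. Let $I(j)$ be the largest $i$ with $\omega_i\le\omega_j^{20}$. Define a weight $\rho_j=\exp(-\omega_j^{1-\theta}\zeta_j)$ on $M$, where
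\[\zeta_j=\sum_{\text{siblings }i}\chi_1(r_i)+\sum_{\text{neighbors }i}\chi_6(r_i)+\chi_6(r'_{I(j)}).\]
Since $1/w_i\le\omega_j^{o(1)}$ for $i\le I(j)$, we have
\begin{equation}\label{slow}
|\nabla^k\rho_j|\le C_k\,\omega_j^{k(1-\theta/2)}\rho_j.
\end{equation}

Cover $M$, with bounded overlap, by $O(\omega_j^{2n})$ coordinate balls or half-balls $O_{j\alpha}$ of radius comparable to $\omega_j^{-2}$. Take a subordinate partition of unity with $|\nabla^k\varphi_{j\alpha}|\le C_k\omega_j^{2k}$. For $\xi_{j\alpha}\in[0,1]$ put
\[F_j=-\sigma_j(\rho_j-\min\rho_j)\sum_\alpha\xi_{j\alpha}\varphi_{j\alpha},\qquad\sigma_j=\exp(-\omega_j^\beta).\]
Since $F_k=0$ where $\zeta_k=1$, these functions have the following properties.
\begin{enumerate}
\item[(F1)] $F_k=0$ on $\Omega_i\cup\Omega_i'$ if $\omega_k^{20}<\omega_i$. Hence $\sum_kF_k=O(\omega_i^{-\infty})$ in $C^2(\Omega_i\cup\Omega_i')$.
\item[(F2)] If $k$ is a sibling of $i$, then $\rho_k=\rho_i$ and $F_k=0$ on $\{r_i\le1\}$. The other $F_k$ vanish on $\{r_i\le6\}$, except those with $\omega_k^\beta\ge\omega_i$, whose sum is $O(e^{-\omega_i/2})$ in $C^2$.
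\end{enumerate}
For $\mathbf B=(B_j)\in\prod\mathcal B_j$ we define $g_{z,\mathbf B}=e^{\kappa f}g_z$, where
\begin{equation}\label{f}
f=\sum_j\Big(\frac{\chi_9(r_j)}\kappa\log\frac{\mu_{\ell_j}}{\hat a_j}+\chi_4(r_j)f_{B_j}+F_j\Big).
\end{equation}
The $j$th term is $O(\omega_j^{-1/2+o(1)})$ in each $C^k$ norm. So the series converges in $C^\infty(M)$, uniformly in $\xi$ and $\mathbf B$. Its sum is continuous in $\mathbf B$ for the product topology, and tends to $0$ as $\min A\to\infty$.

\subsection{Counting the eigenvalues near a cluster}

\begin{proposition}\label{count}
The numbers $\xi_{j\alpha}$ can be chosen so that, for all $j$, $z$ and $\mathbf B$, the metric $g_{z,\mathbf B}$ has at most $\dim E_j+\omega_j^{3/2}$ eigenvalues in $(\hat a_j-\tau_j,\hat a_j+\tau_j)$.
\end{proposition}

We first reduce this count to the quantity in Lemma \ref{random}. Fix $j$ and drop it from the notation, writing also $a=\hat a_j$, $q=q_a$ and $\xi=(\xi_{j\alpha})_\alpha$. Call $i$ \textbf{old} if $\omega_i\le\omega^{2\beta}$. Fix $z$, the $B_i$ with $i$ old, and the $\xi_{i\alpha}$ with $i\ne j$. Norms refer to $g_z$, and $\Delta=\Delta_{g_z}$.

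Let $f^*$ be the function (\ref{f}) with $\xi=0$ and with $B_i=0$ for all $i$ that are not old. Let $q'$ be the differential of $q$ at $f^*$, and put
\[p_\alpha=-q'\big((\rho-\min\rho)\varphi_\alpha\big).\]
Then $q'(F_j)=\sigma\sum\xi_\alpha p_\alpha$, and by (\ref{slow}),
\begin{equation}\label{p}
|p_\alpha|\le C\omega^4\rho,\qquad\sum p_\alpha\ge C^{-1}\omega^2\rho-C\omega^2\min\rho.
\end{equation}

Let $\pi_\alpha$ be a projection of $L^2(O_\alpha)$ onto the polynomials of degree less than $2n+5$. We obtain it by rescaling a fixed projection, whose coefficients are integrals against smooth functions supported in the interior. Define symmetric operators $D_\alpha$, of rank bounded in terms of $n$, by $\langle D_\alpha\phi,\phi\rangle=\int p_\alpha(\pi_\alpha\phi)^2$.

Let $\chi=\chi_1(2r_j)$ and $\Pi_*=\chi\Pi_E\chi$, where $\Pi_E$ is the orthogonal projection onto $E$. Put
\[P(\xi)=\Delta+q(f^*)+s\Pi_*+\sigma\sum\xi_\alpha D_\alpha,\qquad h=\omega^{-2n-1},\]
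and define $X(\xi)$ as in Lemma \ref{random}.

\begin{lemma}\label{determ}
For all values of the $B_i$ with $i$ not old, the metric $g_{z,\mathbf B}$ has at most $\dim E+X(\xi)$ eigenvalues in $[a-2\tau,a+2\tau)$.
\end{lemma}
\begin{proof}
Let $P_\pm=\Delta+q(f)+s\Pi_*\mp2\tau e^{\kappa f}$. Since $\Pi_*\ge0$ has rank at most $\dim E$, the number in question is at most $\dim E+n_-(P_+)-n_-(P_-)$. By Lemma \ref{flow} it suffices to prove
\begin{equation}\label{goal}
\pm\big\langle(P_\pm-P(\xi\mp h\mathbf1))\phi,\phi\big\rangle>0
\end{equation}
for every unit vector $\phi$ in the kernel of a convex combination of $P_\pm$ and $P(\xi\mp h\mathbf1)$. Write $\|v\|_\rho=\|\rho^{1/2}v\|$.

\emph{Step 1: weighted estimates.} The function $\phi$ satisfies
\[(\Delta+Q+s\Pi_*)\phi=e,\qquad e=\sigma\sum c_\alpha D_\alpha\phi,\]
where $|\nabla^kQ|\le C_k\omega^2$ and $|c_\alpha|\le2$. By (\ref{slow}), $\rho$ varies by a bounded factor on balls of radius $1/\omega$. So the definition of $D_\alpha$ gives
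\begin{equation}\label{e}
\|\rho^{-1/2}\nabla^ke\|\le\sigma\omega^{C}\|\phi\|_\rho\le\|\phi\|_\rho\qquad(k\le2n+5).
\end{equation}
Also $\|\nabla^k(s\Pi_*\phi)\|_\rho\le\|\phi\|_\rho$, because $\rho=\min\rho$ on the support of $\chi$. Summing the local elliptic estimates over balls of radius $1/\omega$, we obtain
\begin{equation}\label{ell}
\|\nabla^k\phi\|_\rho\le C\omega^k\|\phi\|_\rho\qquad(k\le2n+5).
\end{equation}
Moreover $\|\phi-\pi_\alpha\phi\|_{L^2(O_\alpha)}\le C\omega^{-2(2n+5)}\|\phi\|_{H^{2n+5}(O_\alpha)}$. Together with (\ref{p}) and (\ref{ell}), this gives
\begin{equation}\label{Dp}
\sum_\alpha|\langle(D_\alpha-p_\alpha)\phi,\phi\rangle|\le Ch\|\phi\|_\rho^2.
\end{equation}

\emph{Step 2: the non-resonant tubes.} Let $i$ be a neighbor. By (F1), $Q=-\lambda+O(\omega^{-\infty})$ on $\{r_i\le9\}$, where $\lambda=a\mu_{\ell_i}/\hat a_i$. By Lemma \ref{nonres}, $\dist(\lambda,\Sigma)\ge\omega^{-120}$. Regard $\chi_8(r_i)\phi$ as a function on $S^n$ and apply $\Delta-\lambda$. The commutator with the cutoff is supported where $\rho=1$, so (\ref{e}) and (\ref{ell}) give
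\begin{equation}\label{obs}
\|\chi_8(r_i)\phi\|\le\omega^C\|\phi\|_\rho.
\end{equation}
On $\Omega'_{I(j)}$ we have $f,f^*=O(\omega^{-9})$ in $C^2$, so $Q=-a+O(\omega^{-7})$. By (\ref{A}), the same argument proves (\ref{obs}) with $r'_{I(j)}$ in place of $r_i$.

\emph{Step 3: the sibling tubes.} Let $i$ be a sibling, and put $\delta_i=\mu(1-a/\hat a_i)$ and $s_i=s+|\delta_i|$. Then $\delta_j=0$, while $s\Lambda/2\le|\delta_i|\le\omega^{o(1)}$ for $i\ne j$. Regard $\psi=\chi_3(r_i)\phi$ as a function on $S^n$. Extend $\rho|_{\Omega_i}$ by $1$ to $S^n$, where it is a function of $t$. By (\ref{real}), (F2), (\ref{e}) and (\ref{ell}),
\begin{equation}\label{psi}
\big(L+\delta_i+sW_0+\eta W_1(B)+s\Pi_*\big)\psi=Q_1\psi+e_1.
\end{equation}
Here $B$ is a convex combination of $B_i$ and $0$, the term $s\Pi_*$ is omitted if $i\ne j$, and
\[|Q_1|\lesssim\tau+\eta|\delta_i|,\qquad\|\rho^{-1/2}e_1\|\le\omega^C\|\phi\|_\rho.\]
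The term $e_1$ collects $e$, the commutator and the contributions of the sibling $F_k$. Note that $\sup|Q_1|=o(s_i)$.

Write $\psi=u+\psi^\perp$ with $u=\Pi\psi$. Since $|L+\delta_i|\ge1$ on $\mathcal H^\perp$,
\begin{equation}\label{perp}
\|\psi^\perp\|\lesssim\|\phi\|_\rho+\eta\|\psi\|.
\end{equation}
On $\mathcal H$ let $T=\delta_i+s\Pi W_0\Pi+s\Pi_E$, again without the last term if $i\ne j$. By Lemma \ref{split} and the lower bound for $|\delta_i|$, we have $|T|\ge s_i/2$. By Theorem \ref{control}(1) and Lemma \ref{agmon}, $T$ differs negligibly from the compression to $\mathcal H$ of the operator on the left of (\ref{psi}).

Put $u'=\sgn(T)u$. Both $T$ and $\Pi\rho\Pi$ are scalar on each summand in the decomposition of $\mathcal H$. Therefore
\[\|u'\|_\rho=\|u\|_\rho\le\|\phi\|_\rho+\|\psi^\perp\|.\]
Pairing (\ref{psi}) with $u'$ gives
\[\tfrac12s_i\|u\|^2\le o(s_i)\|\psi\|^2+\Lambda^{o(1)}\Big(\eta\|\psi^\perp\|\|\psi\|+\|\phi\|_\rho^2+\|\phi\|_\rho\|\psi^\perp\|\Big).\]
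By (\ref{perp}), the last bracket is $\lesssim\|\phi\|_\rho^2+\eta^2\|\psi\|^2$. Since $\eta^2=s/\Lambda^2$ and $s_i$ is moderate, another use of (\ref{perp}) yields
\begin{equation}\label{sib}
s_i\|\psi\|^2\lesssim\|\phi\|_\rho^2.
\end{equation}
Outside the sets where the cutoffs of Steps 2 and 3 equal $1$, we have $\rho=1$. There are at most $\omega^{o(1)}$ such sets, and $\|\phi\|=1$. So $s\lesssim\|\phi\|_\rho^2$, that is,
\begin{equation}\label{lower}
\tau\lesssim\Lambda^{-1}\|\phi\|_\rho^2,\qquad\eta\lesssim\Lambda^{-1}\|\phi\|_\rho.
\end{equation}

\emph{Step 4: the sign.} We have
\begin{align*}
P_\pm-P(\xi\mp h\mathbf1)={}&\pm h\sigma\sum D_\alpha+\sigma\sum\xi_\alpha(p_\alpha-D_\alpha)\mp2\tau e^{\kappa f}\\
&+\big[q(f^*+F_j)-q(f^*)-q'(F_j)\big]\\
&+\big[q(f)-q(f^*+F_j)\big].
\end{align*}
We evaluate each term on $\phi$. Since $\min\rho$ is negligible, (\ref{p}), (\ref{Dp}) and (\ref{lower}) give
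\[h\sigma\sum\langle D_\alpha\phi,\phi\rangle\ge C^{-1}\omega^2h\sigma\|\phi\|_\rho^2.\]
It remains to show that every other term contributes $O(h\sigma\|\phi\|_\rho^2)$. For the second term this is (\ref{Dp}). For the third it follows from (\ref{lower}), because $1/(h\sigma)$ is moderate. The first bracket is $O(\sigma^2\omega^C\rho)$ pointwise, which suffices.

The second bracket is supported in the sets $\{r_i\le5\}$ with $i$ not old. On those for which $i$ is not a sibling, it is at most $\omega^2\exp(-\frac12\omega_i^{1-2\theta})\le\sigma^2$. By Step 2 these sets together contribute $O(\sigma^2\omega^C\|\phi\|_\rho^2)$. On a sibling tube, by (\ref{real}) and (F2), the bracket equals $\eta(W_1(B_i)-W_1(0))$ up to an error $\lesssim\eta^3+\eta|\delta_i|+\eta\rho$. By Theorem \ref{control}(1), $|\langle W_1\psi,\psi\rangle|\lesssim\|\psi^\perp\|$ up to a negligible term. So by (\ref{perp}), (\ref{sib}) and (\ref{lower}), the sibling tubes contribute $\lesssim\Lambda^{-1}\|\phi\|_\rho^2$. This proves (\ref{goal}).
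\end{proof}

\begin{proof}[The Proof of Proposition \ref{count}]
Choose all $\xi_{j\alpha}$ independently and uniformly, and fix $j$. The parameter $z$ and the old $B_i$ range over a set of dimension at most $\omega^{4\beta(n-1)+o(1)}\le\omega^{1/4}$. This set has an $\eta^3$-net with at most $\exp(\omega^{5/4})$ points.

At each point of the net apply Lemma \ref{random}, conditionally on the $\xi_{i\alpha}$ with $i\ne j$. Outside an event of probability at most $\exp(\omega^{5/4}-\omega^{3/2}/C)$, we get $X(\xi)\le\omega^{3/2}$ at all points of the net. These probabilities sum over $j$ to less than $1$, so we can avoid all the exceptional events.

Passing to the nearest point of the net changes the metric by a factor $1+O(\eta^3)$. By the min-max principle, the eigenvalues below $2a$ move by $O(\omega^2\eta^3)$, which is less than $\tau$. Now apply Lemma \ref{determ}.
\end{proof}

\section{Prescribing the eigenvalues and the volume}

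We keep the setting of Section \ref{family}, and fix the $\xi_{j\alpha}$ as in Proposition \ref{count}.

\begin{proposition}\label{theta}
For each $j$ there is a continuous map $\Theta_j$ from $Z\times\prod\mathcal B_i$ to the symmetric operators on $E_j$, with $\|\Theta_j(z,\mathbf B)-B_j\|\le1$ and with the following property. If $\Theta_j(z,\mathbf B)=0$, then every $a\in A_j$ is an eigenvalue of $g_{z,\mathbf B}$ of multiplicity at least $a^{(n-1)(1-9\theta)/2}$.
\end{proposition}
\begin{proof}
Write $g=g_{z,\mathbf B}$ and $H=\Delta_g-\hat a_j$, and drop the index $j$ where possible. Define $S:E\to L^2(M,g)$ by $Su=e^{-f}\chi_1(2r_j)S_{B_j}u$. By (F2), on $\{r_j\le1\}$ the function $f$ differs negligibly in $C^2$ from $\kappa^{-1}\log(\mu/\hat a_j)+f_{B_j}$. The cutoff varies only where $t\ge\ell^{-\theta}$. So (\ref{conf}), Proposition \ref{model} and Theorem \ref{control}(3) give
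\[S^*S=1+o(1),\qquad\|HS\|\lesssim\eta^2,\qquad S^*HS=\eta^2(B_j+o(1)).\]

Let $\mathcal E$ be the spectral subspace of $H$ for $(-\tau,\tau)$. The map $\hat S=\chi_1(2|H|/\tau)S$ takes values in $\mathcal E$. By the spectral theorem and the choice $\tau=\eta^2\Lambda$,
\[\|\hat S-S\|\le\frac2\tau\|HS\|=o(1),\qquad\|\hat S^*H\hat S-S^*HS\|\le\frac2\tau\|HS\|^2=o(\eta^2).\]
Thus $J=\hat S(\hat S^*\hat S)^{-1/2}$ is an isometry of $E$ into $\mathcal E$, and $J^*HJ=\eta^2(B_j+o(1))$. The dimension of $\mathcal E$ may jump. Nevertheless $J^*HJ$ is continuous in $(z,\mathbf B)$, since it involves only continuous compactly supported functions of $H$.

Fix a symmetric operator $D$ on $E$ whose eigenvalues are the numbers $a-\hat a_j$ with $a\in A_j$, each of multiplicity at least $\lfloor\dim E/\#A_j\rfloor$. Then $\|D\|\le\eta^2/\Lambda$. So
\[\Theta_j=\eta^{-2}(J^*HJ-D)\]
satisfies $\|\Theta_j-B_j\|\le1$.

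Suppose $\Theta_j=0$. Then the compression of $H|_{\mathcal E}$ to $J(E)$ is equivalent to $D$. By Proposition \ref{count}, $J(E)$ has codimension at most $\omega^{3/2}$ in $\mathcal E$. By Cauchy interlacing, each $a\in A_j$ is an eigenvalue of $\Delta_g$ of multiplicity at least
\[\omega^{(n-1)(1-8\theta)-o(1)}-\omega^{3/2}\ge a^{(n-1)(1-9\theta)/2}.\qedhere\]
\end{proof}

\begin{proof}[The Proof of Theorem \ref{main}]
Choose $\theta$ with $9(n-1)\theta<2\varepsilon$. A small neighborhood of $\gamma$ is diffeomorphic to $S^1\times B^{n-1}$, so it embeds in a coordinate ball of $M$. Hence $M$ has a metric as in Section \ref{family}, with $Z$ a point. Let $\nu$ be the counting function of $(a_k)$.

Consider $A=\{Ra_k\}$ for $R\in[R_0,2R_0]$, with $R_0$ large. Its counting function is at most $\nu$. The set of such $R$ with $\dist(Ra_k,\Sigma)<1/(Ra_k)$ has measure at most
\begin{equation}\label{meas}
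CR_0^{-1/2}a_k^{-3/2},
\end{equation}
which is summable in $k$. So we can choose $R$ such that (\ref{A}) holds, $\min A$ is large enough, and $(Ra_k)^{(n-1)(1-9\theta)/2}\ge m_k$ for all $k$.

The map $\mathbf B\mapsto(B_j-\Theta_j(\mathbf B))_j$ is continuous, and sends the compact convex set $\prod\mathcal B_j$ into itself. By the Schauder--Tychonoff theorem it has a fixed point, at which every $\Theta_j$ vanishes. If $g$ is the corresponding metric, then $Rg$ has the required eigenvalues.
\end{proof}

\begin{proof}[The Proof of Theorem \ref{head}]
We use the stable family constructed in \cite[Sections 4 and 5]{HW}, with the edge weights replaced by the quadratic form which they determine linearly. It consists of the following:
\begin{itemize}
\item a closed ball $\mathcal Q$ of some radius $\varrho$ in the space of symmetric $N\times N$ matrices, whose center $Q_0$ has eigenvalues $\lambda_1^*,\dots,\lambda_N^*$;
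\item a continuous family of metrics $h_Q$, $Q\in\mathcal Q$, of volume $V$ and with $\lambda_{N+1}>\lambda_N$;
\item a continuous orthonormal frame of the span of the first $N$ eigenfunctions, in which the matrix $\Phi$ of the Laplacian satisfies $\|\Phi(h_Q)-Q\|<\varrho/2$.
\end{itemize}
For small $\varrho'>0$ let $Z=\mathcal Q\times[V-\varrho',V+\varrho']$, and put $g_z=(v/V)^{2/n}h_Q$ for $z=(Q,v)$. Then
\begin{equation}\label{stable}
\|\Phi(g_z)-Q\|<\varrho,\qquad|\Vol(g_z)-v|<\varrho'.
\end{equation}
These inequalities survive any change of the family that moves the resolvents and the volumes uniformly little, the frame being carried along by projection and orthonormalization. In particular, we may make the family smooth in $z$.

Fix a metric on the unit coordinate ball that contains a unit round tube. Shrink it by the factor $R^{-1/2}$, and glue it to each $g_z$ near a fixed interior point with a rescaled cutoff. As $R\to\infty$, the new metrics are uniformly bi-Lipschitz to the old ones and agree with them outside shrinking balls. By Rellich's compactness theorem, the resolvents converge in norm, uniformly in $z$. So (\ref{stable}) holds for large $R$. We again write $g_z$ for the new family.

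By (\ref{meas}) and the Borel--Cantelli lemma, we can fix such an $R$ with $\dist(Ra_k,\Sigma)\ge1/(Ra_k)$ for all large $k$. With $\theta$ and $\nu$ as in the previous proof, apply Section \ref{family} to the family $Rg_z$ and to $A=\{Ra_k:k\ge k_0\}$. If $k_0$ is large, then $f$ is so small that (\ref{stable}) holds for $g=e^{\kappa f}g_z$, for every $\mathbf B$. Hence
\[(Q,v,\mathbf B)\mapsto\big(Q_0+Q-\Phi(g),\ V+v-\Vol(g),\ (B_j-\Theta_j)_j\big)\]
is a continuous map of $Z\times\prod\mathcal B_j$ into itself. At a fixed point we have $\Phi(g)=Q_0$, $\Vol(g)=V$ and $\Theta_j=0$ for all $j$.
\end{proof}

Theorem \ref{sharp} follows from a count of metric entropy, of the kind used by N. Mandache \cite{Man} for inverse problems.

\begin{proof}[The Proof of Theorem \ref{sharp}]
There is $p\ge1$ such that $\bar a_k+1\le k^p$ for infinitely many $k$. There are only countably many compact manifolds up to diffeomorphism. So we may fix $M$, of any dimension $n$, a reference metric $g_0$, an integer $r>pn(n+2)$, and integers $k_0$ and $R$. Let $\mathcal K$ be the set of smooth metrics $g\ge g_0/R$ with $C^r$ norm at most $R$. It suffices to show that, almost surely, no $g\in\mathcal K$ has all $a_i$ with $i>k_0$ as eigenvalues.

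Take a large $k$ with $\bar a_k+1\le k^p$, and put $\delta=k^{-p(n+2)}$. By \cite{KT}, $\mathcal K$ has a $\delta$-net for the $C^0$ norm with at most $\exp(C\delta^{-n/r})=e^{o(k)}$ elements. Let $g'$ be in the net. It has $O(k^{pn/2})$ eigenvalues below $2k^p$. By the min-max principle, every eigenvalue at most $k^p$ of a metric $\delta$-close to $g'$ is within $Ck^p\delta$ of one of these. So all such eigenvalues lie in a set of measure at most $1/2$ that depends only on $g'$. The probability that $a_{k_0+1},\dots,a_k$ all lie in this set is at most $2^{k_0-k}$. Summing over the net and letting $k\to\infty$ proves the theorem.
\end{proof}

\section{The proof of Theorem \ref{control}}\label{last}

Put $b=\exp(-\ell^{3\theta})$. Then $b^{-CK_2}$ is moderate and $b^{K_3/2}$ is negligible. We begin with three preparations.

\emph{The Green function.} The kernel $G(p,p')$ depends only on $d=\dist(p,p')$. The difference $G-\sum_{k=1}^n(\mu+1)^{k-1}(\Delta+1)^{-k}$ is a spectral multiplier of size $O(\ell^C(\Delta+1)^{-n-1})$, so its kernel is $O(\ell^C)$ in $C^1$. Therefore, for a constant $c_*>0$,
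\begin{equation}\label{green}
G(p,p')=c_*d^{2-n}(1+O(\ell^Cd)),\qquad|\nabla G|\le\ell^Cd^{1-n}.
\end{equation}

\emph{Balanced measures.} Near a point $p$ we use the coordinates $x\in\mathbb R^n$ given by orthogonal projection to $T_pS^n$. A signed measure near $p$ is \textbf{balanced} if it annihilates all polynomials in $x$ of degree less than $K_3$. We identify a function $W$ with the measure $W\,dV$.

The elements of $\mathcal H$, and $G(p',\cdot)$ away from $p'$, solve $L^2v=0$. By the analytic interior estimates, a solution on $\{|x|<\delta\}$ with $\delta\le1/\ell$ extends holomorphically to a complex ball of radius $\delta/C$, where it is bounded by $C\sup|v|$. Subtracting a Taylor polynomial, we obtain the following.
\begin{enumerate}
\item[($*$)] Let $\delta\le1/\ell$, and let $v_1,v_2$ be solutions on $\{|x|<\delta\}$ with moderate suprema. Then $v_1v_2$ has negligible integral against any balanced measure of moderate mass supported in $\{|x|\le b^{2/3}\delta\}$.
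\end{enumerate}

\emph{Expansion at a point.} Every $u\in\mathcal H$ can be written near $p$ as
\[u=\sum_{j\le\ell}R_j(|x|^2)\,u_j(x),\qquad R_j={}_2F_1\big(\tfrac{j-\ell}2,\tfrac{j+\ell+n-1}2;j+\tfrac n2;\cdot\,\big),\]
where $u_j$ is a homogeneous harmonic polynomial of degree $j$. We have $R_j(0)=1$, and the $k$th Taylor coefficient of $R_j$ is at most $(2\ell^2)^k$ in absolute value. Let $\|u_j\|$ be the root mean square of $u_j$ on $|x|=1$. Restricting $u$ to $|x|=1/(4\ell)$ gives
\begin{equation}\label{upper}
\|u_j\|\le\ell^C(4\ell)^j\|u\|.
\end{equation}

\begin{lemma}\label{jets}
If $\ell\,t(p)\le K_2$, then $\|u\|\lesssim\max_{j\le K_2}\|u_j\|$ for all $u\in E$.
\end{lemma}
\begin{proof}
We have $u=\sum_me^{im\vartheta}(1-t)^{|m|/2}Q_m(y)$, with $2K_1+2$ terms and with polynomials $Q_m$ of degree at most $K_1$. On a box of size $b/C$ about $p$ we have $(1-t)^{|m|/2}\ge e^{-CK_2}$. Apply Tur\'an's inequality in $\vartheta$, and then Chebyshev's in $y$. This gives
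\[\|u\|\le e^{CK_2}b^{-CK_1}\sup_{|x|\le b}|u|.\]
By (\ref{upper}), the supremum is at most $\ell^C\max_{j\le K_2}\|u_j\|+\ell^C(4\ell b)^{K_2}\|u\|$. The second term can be absorbed on the left, since $K_1=o(K_2)$ and $\log\ell=o(|\log b|)$.
\end{proof}

The next lemma is where the singularity of $G$ is used.

\begin{lemma}\label{dual}
Let $\ell\,t(p)\le K_2$ and $v\in E$. There is a balanced measure $Y$ on $\{b^3\le|x|\le b^2\}$, linear in $v$ and of mass $\lesssim\|v\|$, such that
\[\int G(p,\cdot)\,u\,dY=\langle v,u\rangle\qquad\text{for all }u\in E.\]
\end{lemma}
\begin{proof}
Let $u\in E$, let $Q$ be a polynomial of degree less than $K_3$, and let $e$ be the supremum of $|G(p,\cdot)u-Q|$ on the annulus. We claim that $\|u\|\lesssim e$.

Fix $j\le K_2$ with $u_j\ne0$. On the sphere $|x|=r$, take the angular component along $u_j/\|u_j\|$. The component of $Q$ has the form $r^jQ_j(r)$ with $\deg Q_j<K_3$. By (\ref{green}),
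\[\big|c_*r^{2-n}(1+o(1))\|u_j\|-Q_j(r)\big|\le b^{-3j}e\qquad(b^3\le r\le b^2).\]
Put $c=c_*b^{3(2-n)}\|u_j\|$, and suppose that $b^{-3j}e\le c/10$. Then $|Q_j|\le2c$ on this interval, and $Q_j(b^3)-Q_j(2b^3)\ge c/5$. But Markov's inequality bounds this difference by $5K_3^2bc=o(c)$, a contradiction. Hence $\|u_j\|\le Cb^{-3K_2}e$, and Lemma \ref{jets} proves the claim.

The functional $G(p,\cdot)u-Q\mapsto\langle v,u\rangle$ is thus well defined and has norm $\lesssim\|v\|$. By the Hahn--Banach theorem it is given by a measure. To make this measure linear in $v$, choose it on an orthonormal basis of $E$.
\end{proof}

\begin{proof}[The Proof of Theorem \ref{control}]
Let $\{p_\alpha\}$ be a maximal $\ell^{-2}$-separated subset of $\{\ell t\le K_2\}$. It has at most $\ell^C$ points. By Lemma \ref{agmon} and Bernstein's inequality $\sup|\nabla u|\le\ell\sup|u|$, the maximum of $|u|$ for $u\in E$ is attained in $\{\ell t\le K_2\}$, and is at most $2\max_\alpha|u(p_\alpha)|$. So there are $v_\alpha\in E$ with $\|v_\alpha\|\le C$ and
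\[u=\sum_\alpha u(p_\alpha)v_\alpha\qquad\text{for all }u\in E.\]

\emph{Step 1: the mixed term.} Let $Y_\alpha$ be the measure of Lemma \ref{dual} for $p=p_\alpha$ and $v=-\frac12Bv_\alpha$. By Chebyshev's inequality and the Hahn--Banach theorem, there is a balanced measure $X_\alpha$ that is the sum of the unit mass at $p_\alpha$ and a measure of mass at most $C^{K_3}$ on $\{b\le|x|\le2b\}$. After averaging over $O(n)$, we may assume that it is radial. For unit $u\in E$ we have
\begin{equation}\label{mixed}
\iint u(p)G(p,p')u(p')\,dX_\alpha(p)\,dY_\alpha(p')=-\tfrac12u(p_\alpha)\langle Bv_\alpha,u\rangle
\end{equation}
up to a negligible error. Indeed, the unit mass gives the right side, and ($*$) with $\delta=b/2$ disposes of the rest of $X_\alpha$.

Now convolve $X_\alpha$ and $Y_\alpha$, in the coordinates $x$, with a radial mollifier. They remain balanced, and $X_\alpha$ remains radial. Their supports were at distance at least $b^3$, so by (\ref{green}) the integrand in (\ref{mixed}) has a moderate Lipschitz constant near them. Hence we can take the radius of the mollifier to be the inverse of a moderate number, and yet change the sum of (\ref{mixed}) over $\alpha$ by only $o(1)$.

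The $X_\alpha$ and $Y_\alpha$ are now moderate functions supported in $\{|x|\le3b\}$. Put $X=\sum X_\alpha$ and $Y=\sum Y_\alpha$. By ($*$) with $\delta=\ell^{-2}/3$, interactions through $G$ between different points $p_\alpha$ are negligible. Therefore
\[-2\langle Xu,G(Yu)\rangle=\langle Bu,u\rangle+o(1).\]
Choose a moderate number $c\ge1$ with $\sup|Y|=o(c)$ for all $B\in\mathcal B$, and set
\[W_1(B)=cX+c^{-1}Y.\]
Assertions (1) and (2) follow from ($*$). Moreover, for unit $u\in E$,
\begin{equation}\label{self}
-\langle W_1u,G(W_1u)\rangle=\langle Bu,u\rangle-c^2\sum_\alpha\langle X_\alpha u,G(X_\alpha u)\rangle+o(1).
\end{equation}

\emph{Step 2: cancelling the radial terms.} Fix $\alpha$ and expand $u$ at $p_\alpha$. Since $X_\alpha$ is radial and $G$ commutes with rotations,
\[c^2\langle X_\alpha u,G(X_\alpha u)\rangle=\sum_jc_j(3b)^{2j}\|u_j\|^2\]
for some numbers $c_j$. They are moderate because $\|G\|\le1$ and $X_\alpha$ is supported in $\{|x|\le3b\}$. On the other hand, for $0\le r\le1$ the mean of $u^2$ over $\{|x|^2=9b^2r\}$ is
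\[\sum_je_j(r)(3b)^{2j}\|u_j\|^2,\qquad e_j(r)=r^jR_j(9b^2r)^2.\]
The coefficient of $r^{j+k}$ in $e_j$ is $1$ for $k=0$, and at most $(C\ell b)^{2k}$ in absolute value for $k\ge1$.

For $j<K_3$ let $\bar e_j$ be the Taylor polynomial of $e_j$ of degree less than $K_3$. The matrix expressing the $\bar e_j$ in terms of monomials is $1+o(1)$ as an operator on $\ell^1$. So the functional $\bar e_j\mapsto c_j$ has moderate norm on the polynomials of degree less than $K_3$, normed by their supremum on $[0,1]$. Represent it by a measure $m$ on $[0,1]$ of moderate mass. For every $j$ we then have
\[\Big|\int e_j\,dm-c_j\Big|\lesssim(C\ell b)^{2\max(K_3-j,0)}.\]
By (\ref{upper}), $(3b)^{2j}\|u_j\|^2\le\ell^C(12\ell b)^{2j}$. Thus $m$ defines a radial measure on $\{|x|\le3b\}$ against which the integral of $u^2$ differs negligibly from $c^2\langle X_\alpha u,G(X_\alpha u)\rangle$.

Add these radial measures over $\alpha$ and mollify as in Step 1. We get a moderate function $W_2$, independent of $B$ and supported in $\{\ell t\le2K_2\}$, with
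\[\langle W_2u,u\rangle=c^2\sum_\alpha\langle X_\alpha u,G(X_\alpha u)\rangle+o(1).\]
Together with (\ref{self}), this proves assertion (3).
\end{proof}

\end{document}
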